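\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\bp}{\mathbb{P}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\h}{\hbar}
\newcommand{\e}{\epsilon}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\vt}{\mathbf{t}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\cl}{\mathcal{L}}

\begin{document}

\title{Virasoro constraints for $\Theta$-Gromov-Witten invariants of $\bp^1$ and the Legendre ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Norbury proved that the stationary Gromov-Witten invariants of $\bp^1$, coupled to the classes $\Theta_{g,n}\in H^{2(2g-2+n)}(\Mb_{g,n})$, are generated by the Legendre matrix integral. We give a short proof. The coupled partition function is annihilated by $L_k-4L_{k-2}$, where $L_k$ are the usual Virasoro operators of $\bp^1$ with the dilaton shift moved from $t_1$ to $t_0$. On the stationary sector these are the loop equations of the integral. The proof uses no spectral curve, no $R$-matrix and no prior result on large $N$ expansions, and it covers the 0-point invariants.
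\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Mb_{g,n}(\bp^1,d)$ be the moduli space of degree $d$ stable maps to $\bp^1$ from connected genus $g$ curves with $n$ marked points. For $2g-2+n>0$, let $p:\Mb_{g,n}(\bp^1,d)\to\Mb_{g,n}$ send a map to its stabilised domain, and let $\Theta_{g,n}\in H^{2(2g-2+n)}(\Mb_{g,n})$ be the classes constructed by Norbury in \cite{NorNew}. Write $1,\omega$ for the unit and the point class in $H=H^*(\bp^1,\bq)$. The $\Theta$-Gromov-Witten invariants of $\bp^1$, introduced in \cite{NorGro}, are
$$\Big\langle\Theta\cdot\prod_{i=1}^n\tau_{b_i}(\gamma_i)\Big\rangle^g=\sum_d\int_{[\Mb_{g,n}(\bp^1,d)]^{\rm vir}}p^*\Theta_{g,n}\cdot\prod_{i=1}^n\psi_i^{b_i}ev_i^*(\gamma_i),\qquad\gamma_i\in H.$$
Brackets without $\Theta$ denote the usual invariants, also summed over $d$. In the unstable range the conventions of \cite{NorGro} are
\begin{equation}\label{unstable}
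\langle\Theta\cdot\tau_a(\gamma)\tau_b(\gamma')\rangle^0=\langle\tau_a(\gamma)\tau_b(\gamma')\rangle^0,\qquad
\langle\Theta\cdot\tau_b(\gamma)\rangle^0=-\langle\tau_0(1)\tau_b(\gamma)\rangle^0,\qquad
\langle\Theta\rangle^0=\langle\Theta\rangle^1=0.
\end{equation}
The partition function is
$$Z^\Theta(\h,s,t)=\h^{1/4}\exp\sum_{g\geq0}\h^{2g-2}\Big\langle\Theta\cdot\exp\sum_{k\geq0}\big(s_k\tau_k(\omega)+t_k\tau_k(1)\big)\Big\rangle^g.$$
The main theorem of \cite{NorGro} compares it with the integral over the Legendre ensemble
$$I_N(s)=\frac1{N!}\int_{[-2,2]^N}\prod_{i<j}(x_i-x_j)^2\exp\Big(-N\sum_{k\geq0}\frac{s_k}{(k+1)!}\sum_{i=1}^Nx_i^{k+1}\Big)\prod_{i=1}^N\frac{dx_i}{2\pi}.$$

\begin{theorem}\label{main}
There is a constant $c$ such that $Z^\Theta(N^{-1},s,0)$ is the asymptotic expansion of $c\,I_N(s)$ as $N\to\infty$. In detail:
\begin{enumerate}[(i)]
\item Each Taylor coefficient of $I_N(s)/I_N(0)$ agrees for large $N$ with a rational function of $N$. The Laurent series of this function at $N=\infty$ is the corresponding coefficient of $Z^\Theta(N^{-1},s,0)/Z^\Theta(N^{-1},0,0)$.
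\item $\log(c\,I_N(0))\sim-\frac14\log N+\sum_{g\geq2}\langle\Theta\rangle^gN^{2-2g}$.
\end{enumerate}
\end{theorem}

In \cite[Theorem 1]{NorGro} the integral is printed with $s_k$ in place of $-s_k/(k+1)!$ and $dx_i$ in place of $dx_i/2\pi$. Both changes of normalisation are necessary. For example, $\langle\Theta\cdot\tau_1(\omega)\rangle^0=-1$ while the mean of $\sum x_i^2$ is asymptotic to $2N$, and without the factors of $2\pi$ the integral grows exponentially in $N$.

The proof in \cite{NorGro} connects each side to topological recursion on the curve $(x^2-4)y^2=1$. On the geometric side it uses the Givental-Teleman decomposition \cite{Giv,Tel}, the relation of $\Theta_{g,n}$ to the Br\'ezin-Gross-Witten tau function \cite{NorNew,CGG}, the spectral curve of $\bp^1$ \cite{DOSS,NSc}, and the identification of Givental's graph sums with topological recursion for regular \cite{DOSS} and irregular \cite{CNo} curves. On the matrix side it uses the asymptotic analysis of Borot and Guionnet \cite{BGu}.

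We show directly that the two sides satisfy the same linear differential equations. For $k\geq-1$ put $A_k(x)=x(x+1)\cdots(x+k)$, so that $A_{-1}=1$. The Virasoro operators of $\bp^1$ are
\begin{equation}\label{virop}
\begin{split}
L_k=\sum_{m\geq0}\Big(&A_k(m)q_m\frac{\partial}{\partial q_{m+k}}+2A_k'(m)q_m\frac{\partial}{\partial s_{m+k-1}}+A_k(m+1)s_m\frac{\partial}{\partial s_{m+k}}\Big)\\
&+\h^2\sum_{\substack{i+j=k\\ i,j\geq1}}i!\,j!\,\frac{\partial^2}{\partial s_{i-1}\partial s_{j-1}}+\h^{-2}\big(\delta_{k,-1}q_0s_0+\delta_{k,0}q_0^2\big),
\end{split}
\end{equation}
where terms with a negative index are omitted. They annihilate the usual partition function of $\bp^1$ when $q_m=t_m-\delta_{m,1}$.

\begin{theorem}\label{virtheta}
Set $q_m=t_m-\delta_{m,0}$. Then $(L_k-4L_{k-2})Z^\Theta=0$ for all $k\geq1$.
\end{theorem}

At $t=0$ these equations express integration by parts in $I_N$ along the vector fields $(x^2-4)x^{k-1}\partial_x$, and part (i) of Theorem~\ref{main} follows by linear algebra. Part (ii) then follows from the 1-point case of part (i).

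Theorem~\ref{virtheta} rests on two substantial published results. One is the Virasoro constraints for the usual invariants of $\bp^1$ \cite{OPa}, which do not involve $\Theta_{g,n}$. The other is the expression of $\Theta_{g,n}$ as a polynomial in kappa classes \cite{CGG}, which does not involve a target. Inserting kappa classes only changes the dilaton shift, so the work is to find the combinations of the $L_k$ which survive the passage to $\Theta_{g,n}$.

This idea is due to Kazarian and Norbury \cite[Section 2]{KNo} in the case of a point target. Our contribution is to carry it out for $\bp^1$ and to apply it to Theorem~\ref{main}. In related work, Alexandrov \cite{Ale} derives Virasoro constraints from Givental decompositions with Br\'ezin-Gross-Witten factors, and Guo and Zhang \cite{GZh} use Virasoro constraints to identify a rank two cohomological field theory with the count of dessins d'enfants.

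Section~\ref{sec:kappa} contains what we need about $\Theta_{g,n}$. Theorem~\ref{virtheta} is proven in Section~\ref{sec:GW} and Theorem~\ref{main} in Section~\ref{sec:leg}.

\section{The classes $\Theta_{g,n}$ and kappa classes}\label{sec:kappa}

Let $\pi:\Mb_{g,n+1}\to\Mb_{g,n}$ forget the last point and let $\kappa_m=\pi_*\psi_{n+1}^{m+1}$. By \cite{NorNew},
\begin{equation}\label{forget}
\Theta_{g,n+1}=\psi_{n+1}\cdot\pi^*\Theta_{g,n},\qquad\Theta_{1,1}=3\psi_1.
\end{equation}
Define $\sigma_m\in\bq$ and $K_m\in H^{2m}(\Mb_{g,n})$ by
$$f(z)=\sum_{k\geq0}(-1)^k(2k+1)!!\,z^k=\exp\Big(-\sum_{m\geq1}\sigma_mz^m\Big),\qquad\sum_{m\geq0}K_m=\exp\sum_{m\geq1}\sigma_m\kappa_m.$$
The next statement was conjectured in \cite{KNo}.

\begin{theorem}[Chidambaram, Garcia-Failde and Giacchetto {\cite[Corollary C]{CGG}}]\label{kappa}
On $\Mb_{g,n}$ we have $K_{2g-2+n}=\Theta_{g,n}$, and $K_m=0$ for $m>2g-2+n$ unless $(m,n)=(3g-3,0)$.
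\end{theorem}

Introduce a variable $\e$ and put
$$K^\e_{g,n}=\sum_m\e^{2g-2+n-m}K_m,\qquad v(z)=\frac z\e f\Big(\frac z\e\Big),\qquad u(z)=1-v(z)=\sum_{k\geq0}(-1)^k(2k-1)!!\Big(\frac z\e\Big)^k.$$
Comparing coefficients gives
\begin{equation}\label{ode}
2z^2u'+(z+\e)u=\e.
\end{equation}
We write $O(\e)$ for an expression containing only positive powers of $\e$.

\begin{lemma}\label{limit}
If $n\geq1$ and $2g-2+n>0$, then $K^\e_{g,n}=\Theta_{g,n}+O(\e)$ and $\psi_nu(\psi_n)K^\e_{g,n}=O(\e)$.
\end{lemma}

\begin{proof}
The first claim restates Theorem~\ref{kappa}. The class in the second claim is $0$ on $\Mb_{0,3}$ and $\e\psi_1$ on $\Mb_{1,1}$. In all other cases the map $\pi:\Mb_{g,n}\to\Mb_{g,n-1}$ exists, and the relation $\kappa_m=\pi^*\kappa_m+\psi_n^m$ gives $v(\psi_n)K^\e_{g,n}=\psi_n\pi^*K^\e_{g,n-1}$. Therefore
$$\psi_nu(\psi_n)K^\e_{g,n}=\psi_nK^\e_{g,n}-\psi_n^2\pi^*K^\e_{g,n-1}=\psi_n\big(\Theta_{g,n}-\psi_n\pi^*\Theta_{g,n-1}\big)+O(\e),$$
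which is $O(\e)$ by \eqref{forget}. When $n=1$ the exceptional class in Theorem~\ref{kappa} does not contribute, because $\psi_1^2\pi^*K_{3g-3}$ has degree greater than $\dim\Mb_{g,1}$.
\end{proof}

\section{Gromov-Witten invariants of $\bp^1$}\label{sec:GW}

Let $Z(\h,s,t)$ be the partition function of the usual Gromov-Witten invariants of $\bp^1$.

\begin{theorem}[Okounkov and Pandharipande {\cite[Theorem 3]{OPa}}]\label{virP1}
Set $q_m=t_m-\delta_{m,1}$. Then $L_kZ=0$ for all $k\geq-1$.
\end{theorem}

This is stated in \cite{OPa} for each degree with $\h=1$, and the powers of $\h$ are restored by the dimension constraint. An equation $Le^F=0$ will always mean that every coefficient of $e^{-F}Le^F$ vanishes. Collect the variables into
$$\vt=\sum_{m\geq0}(t_m+s_m\omega)z^m,\qquad\vq=\sum_{m\geq0}(q_m+s_m\omega)z^m,$$
regarding scalars as multiples of $1\in H$. The shifts in Theorems~\ref{virP1} and \ref{virtheta} are then $\vq=\vt-z$ and $\vq=\vt-1$. For a polynomial $Q(x)=\sum c_jx^j$ put $L_Q=\sum c_jL_{j-1}$.

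\subsection{Ancestor invariants}\label{sec:anc}
Kappa classes are pulled back from $\Mb_{g,n}$, so we first move the operators $L_Q$ to ancestor variables. The material in this subsection is standard, see \cite{Giv,GZh,KMa}.

Let $\Omega_{g,n}(\gamma_1,\dots,\gamma_n)=\sum_dp_*\big(\prod ev_i^*\gamma_i\cap[\Mb_{g,n}(\bp^1,d)]^{\rm vir}\big)$, extended linearly over $\psi$ classes. Define $\bar F$, $\bar F^\e$ and $\bar F^\Theta$ by taking $\Xi_{g,n}$ to be $1$, $K^\e_{g,n}$ and $\Theta_{g,n}$ respectively in
$$\sum_{\substack{2g-2+n>0\\ n\geq1}}\frac{\h^{2g-2}}{n!}\int_{\Mb_{g,n}}\Xi_{g,n}\cdot\Omega_{g,n}\big(\vt(\psi_1),\dots,\vt(\psi_n)\big).$$

For $T(z)=z(1-f(z/\e))=z-\e v(z)$, the push-forward formula for kappa classes \cite{MZo} reads
$$\sum_{j\geq0}\frac1{j!}(\pi_j)_*\big(T(\psi_{n+1})\cdots T(\psi_{n+j})\big)=\exp\sum_{m\geq1}\sigma_m\e^{-m}\kappa_m,$$
where $\pi_j$ forgets $j$ points. We have $\Omega_{g,n+j}(\,\cdot\,,1,\dots,1)=\pi_j^*\Omega_{g,n}$, and $\psi_{n+1}\cdots\psi_{n+j}$ annihilates $\psi_i-\pi_j^*\psi_i$ for $i\leq n$. Hence, up to a term independent of $\vt$,
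\begin{equation}\label{transl}
\bar F^\e(\h,\vt)=\bar F(\e\h,\ \e\vt+z-\e v).
\end{equation}
Since $z^2$ divides $T$, a dimension count shows that each coefficient on the right is a finite sum, and that no genus $0$ terms of degree $\leq2$ in $\vt$ are created.

Write $(\,,\,)$ for the Poincar\'e pairing on $H$. On $H((z^{-1}))$ define the symplectic form $\{a,b\}$ to be the coefficient of $z^{-1}$ in $(a(-z),b(z))$, and let $[a]_+\in H[z]$ be the polynomial part of $a$. The genus $0$ two-point invariants define a bilinear form $W$ on $H[z]$ and an operator $S=S(z)$ by
$$W(z^k\gamma,z^l\gamma')=\langle\tau_k(\gamma)\tau_l(\gamma')\rangle^0,\qquad(S\gamma,\gamma')=(\gamma,\gamma')+\sum_{k\geq0}z^{-k-1}\langle\tau_k(\gamma)\tau_0(\gamma')\rangle^0.$$
Let $\deg$ be the endomorphism of $H$ sending $1\mapsto0$ and $\omega\mapsto\omega$. Let $E$ be quantum multiplication by $2\omega$, so $E1=2\omega$, $E\omega=2$ and $E^2=4$. Put
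$$D=z^2\partial_z+z\deg+2\omega\,\cup,\qquad\bar D=z^2\partial_z+z\deg+E.$$
We use the genus $0$ identities \cite[Sections 5 and 8]{Giv}
\begin{equation}\label{genus0}
\{Sa,Sb\}=\{a,b\},\qquad W(a,b)=\{[Sa]_+,Sb\}\ \text{ for }a,b\in H[z],\qquad SD=\bar DS,
\end{equation}
the last of which is the quantum differential equation combined with homogeneity. The evaluation $\langle\tau_{2d-2}(\omega)\rangle^0=1/d!^2$, together with the string and divisor equations, gives
\begin{equation}\label{Somega}
S\omega=\sum_{j\geq0}\Big(\frac{z^{-2j}}{j!^2}\,\omega+\frac{z^{-2j-1}}{j!(j+1)!}\Big),\qquad S1=1+O(z^{-2}).
\end{equation}

By \cite{KMa}, $\psi_i-p^*\psi_i$ is the virtual divisor of maps whose $i$th point lies on a rational tail with no other marked point. The map $p$ contracts this tail. Replacing the factors $\psi_i$ one at a time and using the splitting axiom therefore gives an identity in $H^*(\Mb_{g,n})$:
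\begin{equation}\label{KM}
\sum_dp_*\Big(\prod_{i=1}^n\psi_i^{b_i}ev_i^*\gamma_i\cap[\Mb_{g,n}(\bp^1,d)]^{\rm vir}\Big)=\Omega_{g,n}\big([z^{b_1}S\gamma_1]_+(\psi_1),\dots,[z^{b_n}S\gamma_n]_+(\psi_n)\big).
\end{equation}
Define the invertible operator $(\cs G)(\vq)=e^{W(\vq,\vq)/2\h^2}G([S\vq]_+)$. Then, up to factors independent of $\vt$,
\begin{equation}\label{desanc}
Z=\cs e^{\bar F}\ \text{ with }\vq=\vt-z,\qquad\qquad Z^\Theta=\cs e^{\bar F^\Theta}\ \text{ with }\vq=\vt-1.
\end{equation}
For the stable terms, integrate \eqref{KM} against $1$ or $\Theta_{g,n}$, and note that $[Sz]_+=z$ and $[S1]_+=1$. The unstable terms come from $\frac12W(\vq,\vq)$. This is the dilaton equation in the first case, and the convention \eqref{unstable} in the second.

Let $\partial_a$ denote the derivative with respect to $\vq$ in the direction $a$.

\begin{lemma}\label{ancvir}
The operator $\bar L_Q=\cs^{-1}L_Q\cs$ is invariant under $(\h,\vq)\mapsto(\e\h,\e\vq)$ and has the form
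$$\bar L_Q=\frac{\big(Q(E)\vq(0),\vq(0)\big)}{2\h^2}+\partial_{[z^{-1}Q(\bar D)\vq]_+}+C_Q,$$
where $C_Q$ is a differential operator in finitely many variables with coefficients independent of $\vq$.
\end{lemma}

\begin{proof}
Both $L_Q$ and $\cs$ have the stated invariance. For $a\in H((z^{-1}))$ put $\phi(a)=\h\partial_{[a]_+}+\h^{-1}\{\vq,a\}$. For all $m\in\bz$,
$$z^{-1}D^{k+1}z^m=A_k(m)z^{m+k}+2A_k'(m)z^{m+k-1}\omega,\qquad z^{-1}D^{k+1}(z^m\omega)=A_k(m+1)z^{m+k}\omega.$$
Comparison with \eqref{virop} gives $[L_Q,\phi(a)]=-\phi(z^{-1}Q(D)a)$, which is Givental's description of the Virasoro operators. The first two identities in \eqref{genus0} give $\phi(a)\cs=\cs\phi(Sa)$. The third then gives $[\bar L_Q,\phi(a)]=-\phi(z^{-1}Q(\bar D)a)$. For $a\in H[z]$ this says
$$[\partial_a,\bar L_Q]=\h^{-2}\big(Q(E)a(0),\vq(0)\big)+\partial_{[z^{-1}Q(\bar D)a]_+},$$
which determines $\bar L_Q$ up to an operator $C_Q$ with constant coefficients. It involves finitely many variables because $L_Q$ has finitely many second order terms.
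\end{proof}

\subsection{Virasoro constraints}

\begin{proof}[Proof of Theorem~\ref{virtheta}]
Fix a polynomial $Q$ divisible by $x^2-4$, so that $Q(E)=0$. We must show that $L_QZ^\Theta=0$. Write $\bar L^0$ for the operators $\bar L$ with $\vq=\vt$. By \eqref{desanc} and Lemma~\ref{ancvir}, the claim is equivalent to
\begin{equation}\label{goal}
\big(\bar L^0_Q-\partial_{z^{-1}Q(\bar D)1}\big)e^{\bar F^\Theta}=0.
\end{equation}

By Theorem~\ref{virP1} and \eqref{desanc}, all the operators $\bar L$ annihilate $e^{\bar F}$ when $\vq=\vt-z$. By \eqref{transl} and their scaling invariance, they annihilate $e^{\bar F^\e}$ when $\vq=\vt-v$. Apply this to the polynomial $Q_\e(x)=Q(x+\e/2)$. Since $v(0)=0$, we get
\begin{equation}\label{deformed}
\big(\bar L^0_{Q_\e}-\partial_{z^{-1}Q(\bar D+\e/2)v}\big)e^{\bar F^\e}=0.
\end{equation}
We will obtain \eqref{goal} by setting $\e=0$. The only obstacle is that $v$ contains negative powers of $\e$.

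For $a,b\in H[z,\e]$, equation \eqref{ode} gives
$$\big(\bar D+\tfrac\e2\big)(a-ub)=\bar Da+\tfrac\e2(a-b)-u\cdot\big(\bar D-\tfrac z2\big)b.$$
Starting from $v=1-u$ and iterating, we find
$$Q\big(\bar D+\tfrac\e2\big)v=a-u\cdot Q\big(\bar D-\tfrac z2\big)1,\qquad\text{where }a\in H[z,\e]\text{ and }a|_{\e=0}=Q(\bar D)1.$$
Now
$$\big(\bar D-\tfrac z2\big)^21=\big(\bar D-\tfrac z2\big)\big(2\omega-\tfrac z2\big)=4-\tfrac14z^2.$$
Since $x^2-4$ divides $Q$ and $\bar D$ preserves $z^2H[z]$, it follows that $Q(\bar D-\frac z2)1=z^2b$ for some $b\in H[z]$. Thus
$$z^{-1}Q\big(\bar D+\tfrac\e2\big)v=z^{-1}a-zub,$$
and $z^{-1}a\in H[z,\e]$ because the other two terms have no pole in $z$. By Lemma~\ref{limit},
$$\bar F^\e=\bar F^\Theta+O(\e),\qquad\partial_{zub}\bar F^\e=O(\e).$$
So \eqref{deformed} reduces to \eqref{goal} at $\e=0$.
\end{proof}

\section{The Legendre ensemble}\label{sec:leg}

\subsection{Loop equations}
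Equations \eqref{loop} below are well known for the integral, see for example \cite{AvM}. The device of summing Virasoro constraints to obtain a recursion in the degree is that of \cite{MSh}.

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Put $\h=N^{-1}$. For $j\geq1$ put $r_j=-Ns_{j-1}/j!$ and $\partial_j=\partial/\partial r_j$, and let $\partial_0$ be multiplication by $N$. Set $t=0$ in Theorem~\ref{virtheta}, so $q_m=-\delta_{m,0}$. Since $A_k(0)=0$ and $A_k'(0)=k!$ for $k\geq0$, no derivative in $t$ remains in \eqref{virop}, and $L_k$ becomes
$$\cl_k=\sum_{\substack{i+j=k\\ i,j\geq0}}\partial_i\partial_j+\sum_{j\geq1}jr_j\partial_{j+k}.$$
Hence $Y=Z^\Theta(N^{-1},s,0)/Z^\Theta(N^{-1},0,0)$, a power series in $r$ over $\bq((N^{-1}))$, satisfies
\begin{equation}\label{loop}
(\cl_k-4\cl_{k-2})Y=0\quad(k\geq1),\qquad Y|_{r=0}=1.
\end{equation}

The integrand of $I_N$ is $\rho=\prod_{i<j}(x_i-x_j)^2\exp\sum_{i,j}r_jx_i^j$. For every $j\geq0$ we have $\partial_j\rho=\rho\sum_ix_i^j$, and differentiation gives
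$$\sum_{i=1}^N\frac{\partial}{\partial x_i}\big(x_i^{k+1}\rho\big)=\cl_k\rho,\qquad k\geq-1.$$
As $x^{k+1}-4x^{k-1}$ vanishes at $x=\pm2$, the series $Y=I_N(s)/I_N(0)$ also satisfies \eqref{loop}, for each positive integer $N$.

Give $r_j$ degree $j$, so that $\cl_k$ lowers degree by $k$, and let $Y_m$ be the degree $m$ part of a solution of \eqref{loop}. For $k\geq1$ the operator $\cl_k-2N\partial_k$ is independent of $N$. Multiplying $\cl_kY_m=4\cl_{k-2}Y_{m-2}$ by $kr_k$ and summing gives
$$(2mN+U_m)Y_m=4\sum_{k=1}^mkr_k\cl_{k-2}Y_{m-2},\qquad Y_0=1,\quad Y_{-1}=0.$$
Here $U_m$ is an endomorphism, independent of $N$, of the finite-dimensional space of degree $m$ polynomials. For $m\geq1$ the matrix $2mN+U_m$ is invertible over $\bq(N)$, and also for each sufficiently large integer $N$. So the recursion defines polynomials $Y_m$ over $\bq(N)$. By induction on $m$, their expansions at $N=\infty$ give the first solution and their values at large integers $N$ give the second.
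\end{proof}

\subsection{The 0-point series}
Equations \eqref{loop} do not see the formal series
$$\Phi(N)=-\tfrac14\log N+\sum_{g\geq2}\langle\Theta\rangle^gN^{2-2g}.$$
We recover it from the 1-point invariants through their polynomial dependence on the degree. Polynomiality of this kind was found for the usual invariants of $\bp^1$ by Norbury and Scott \cite{NSc}.

Let $P_j$ be the Legendre polynomials, and let $M_d(N)$ be the mean of $\sum x_i^{2d}$ in the ensemble at $s=0$. The method of orthogonal polynomials \cite{Meh} gives
\begin{equation}\label{orth}
M_d(N)=\sum_{j=0}^{N-1}\big(j+\tfrac12\big)\int_{-1}^1(2y)^{2d}P_j(y)^2dy,\qquad I_N(0)=\prod_{j=0}^{N-1}h_j,\qquad h_j=\frac{16^j}{\pi(j+\frac12)\binom{2j}{j}^2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
By \eqref{forget}, $\langle\Theta\cdot\tau_0(1)\rangle^g$ equals $(2g-2)\langle\Theta\rangle^g$ for $g\geq2$, and equals $\frac3{24}\chi(\bp^1)=\frac14$ for $g=1$. Thus
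$$\Phi'(N)=-\sum_{g\geq1}\langle\Theta\cdot\tau_0(1)\rangle^gN^{1-2g}.$$
Write $(d)_m=d(d-1)\cdots(d-m+1)$. By \eqref{Somega}, for every $d\geq1$,
$$d!^2\,[z^{2d-1}S\omega]_+=d+\sum_{m\geq1}\Big((d)_m^2\,z^{2m-1}\omega+(d)_m(d)_{m+1}\,z^{2m}\Big).$$
Insert this into \eqref{KM}. As $\psi_1^{3g-1}=0$ on $\Mb_{g,1}$, we see that for $g\geq1$ the number $d!^2\langle\Theta\cdot\tau_{2d-1}(\omega)\rangle^g$ is a polynomial in $d$, congruent to $d\langle\Theta\cdot\tau_0(1)\rangle^g$ modulo $d^2$. For $g=0$ it equals $-1$. By part (i), we have the expansion at $N=\infty$
\begin{equation}\label{moment}
\binom{2d}{d}^{-1}M_d(N)=-\sum_{g\geq0}d!^2\langle\Theta\cdot\tau_{2d-1}(\omega)\rangle^gN^{1-2g}\equiv N+d\,\Phi'(N)\pmod{d^2}
\end{equation}
in the ring $\bq[d]((N^{-1}))$.

Define
$$\alpha_N=\frac{4^d(N+\frac12)}{\binom{2d}{d}}\int_{-1}^1y^{2d}P_N^2\,dy,\qquad\beta_N=\frac{4^dN}{\binom{2d}{d}}\int_{-1}^1y^{2d-1}P_NP_{N-1}\,dy.$$
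The Legendre polynomials satisfy
\begin{align*}
(2N+1)yP_N&=(N+1)P_{N+1}+NP_{N-1},\\
(2N+1)P_N^2-(2N-1)P_{N-1}^2&=\big(yP_N^2+yP_{N-1}^2-2P_NP_{N-1}\big)'.
\end{align*}
The second identity follows from $yP_N'-P_{N-1}'=NP_N$ and $P_N'-yP_{N-1}'=NP_{N-1}$, and the expression differentiated in it vanishes at $y=\pm1$. Integrating the first identity against $y^{2d-1}P_N$ and the second against $y^{2d}$ gives
\begin{equation}\label{ab}
2\alpha_N=\beta_{N+1}+\beta_N,\qquad\frac{\alpha_N-\alpha_{N-1}}d=\frac{2\beta_N}N-\frac{\alpha_N}{N+\frac12}-\frac{\alpha_{N-1}}{N-\frac12}.
\end{equation}

By \eqref{orth} and \eqref{moment}, $\alpha_N$ has an expansion in $\bq[d]((N^{-1}))$ with
$$\alpha_N\equiv1+d\big(\Phi'(N+1)-\Phi'(N)\big)\pmod{d^2}.$$
In particular $d$ divides $\alpha_N-\alpha_{N-1}$, so the second equation in \eqref{ab} shows that $\beta_N$ has an expansion in the same ring. Equations \eqref{ab} hold for all integers $d\geq1$, hence identically in $d$, and we may set $d=0$. The first becomes $(\beta_{N+1}-1)+(\beta_N-1)=0$, which forces $\beta_N=1$ by considering leading terms. The second becomes
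\begin{equation}\label{diffeq}
\nabla\Phi'(N)=\frac2N-\frac1{N+\frac12}-\frac1{N-\frac12},
\end{equation}
where $\nabla G(N)=G(N+1)-2G(N)+G(N-1)$. The series $\nabla\Phi$ has no constant term, so integrating \eqref{diffeq} yields
$$\nabla\Phi(N)=\log\frac{N^2}{N^2-\frac14}=\log\frac{h_N}{h_{N-1}}=\nabla\log I_N(0).$$

Finally, for $l\geq1$ let $\Phi_l$ be the truncation of $\Phi$ to $g\leq l$, and put $e(N)=\log I_N(0)-\Phi_l(N)$. Then $\nabla e(N)=O(N^{-2l-2})$. Also $e(N+1)-e(N)\to0$, since $h_N\to1$ by Wallis' formula. Summing twice gives $e(N)=-\log c+O(N^{-2l})$ for a constant $c>0$. This constant does not depend on $l$ because $\Phi_l-\Phi_1\to0$.
\end{proof}

\begin{remark}
Equation \eqref{diffeq} reads $\sinh^2(\frac12\partial_N)\Phi'=-\sinh^2(\frac14\partial_N)N^{-1}$. Hence $\Phi'=-\frac14\cosh^{-2}(\frac14\partial_N)N^{-1}$, or equivalently
$$\sum_{g\geq1}\langle\Theta\cdot\tau_0(1)\rangle^g\frac{x^{2g-1}}{(2g-1)!}=\tanh\frac x4.$$
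Since $\langle\Theta\cdot\tau_0(1)\rangle^g=2(-1)^{g-1}\int_{\Mb_{g,1}}\lambda_{g-1}\Theta_{g,1}$, this recovers the evaluation of these Hodge integrals in \cite{NorGro}.
\end{remark}

\end{document}
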